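\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{Remark}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{The Loewner--Nirenberg problem for regularized determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact Riemannian four-manifold with boundary carries infinitely many conformal asymptotically hyperbolic metrics solving the Euler--Lagrange equation of the determinant of the conformal Laplacian, and likewise for the square of the Dirac operator. No curvature, smallness or topological assumption is made. For the conformal Laplacian the metrics can be chosen locally extremal, while for the Dirac operator every solution has infinite index. Previously, solutions were known only near Poincar\'e--Einstein metrics.
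\end{abstract}

\maketitle

\section{Introduction}

This paper concerns complete critical metrics of regularized determinants in dimension four. We show that they exist in every asymptotically hyperbolic conformal class.

On a four-manifold, the $Q$-curvature and the Paneitz operator are
\[
Q=-\tfrac1{12}\big(\Delta R-R^2+3|\Ric|^2\big),\qquad
P\varphi=\Delta^2\varphi-\dv\big((\tfrac23Rg-2\Ric)\nabla\varphi\big).
\]
Branson and {\O}rsted \cite{BO} computed the conformal variation of $\log\det A$ for conformally covariant operators $A$ and their powers on a closed four-manifold. The critical metrics are those with constant \emph{$U$-curvature}
\[
U=\gamma_1|W|^2+\gamma_2Q-\gamma_3\Delta R ,
\]
where $W$ is the Weyl tensor and the constants $\gamma_i$ depend on $A$. For the conformal Laplacian $(\gamma_2,\gamma_3)=(-4,-\frac23)$, and for the square of the Dirac operator $(\gamma_2,\gamma_3)=(-88,-\frac{14}3)$. Throughout the paper $\gamma_1$ is arbitrary, $\gamma_2\gamma_3>0$, and
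\[
\alpha=\frac{\gamma_2}{12\gamma_3}>0,\qquad \mu=\sqrt{1+\alpha}>1 .
\]
The two examples have $\alpha=\frac12$ and $\alpha=\frac{11}7$.

On closed manifolds, Chang and Yang \cite{CY} found extremal metrics when $\gamma_2^{-1}\int U<8\pi^2$. Esposito and Malchiodi \cite{EM} found critical metrics when $\alpha\ge\frac12$ and $\int U\notin8\pi^2\gamma_2\mathbb N$. For compact metrics on manifolds with boundary, see \cite{CQ}.

For complete metrics the model result is the theorem of Loewner and Nirenberg \cite{LN}, extended in \cite{AM,ACF,M2}: the interior of a compact manifold with boundary always has a complete conformal metric of constant negative scalar curvature. Its proof rests on the maximum principle, which is not available at fourth order. Radial metrics of constant $Q$-curvature on the ball were constructed in \cite{GOR}, and extremal metrics for a renormalized determinant on surfaces with hyperbolic ends in \cite{AAR}. Citing these works, Gursky and Malchiodi \cite[\S1.6]{GM} asked for an extension to determinants in four dimensions. The closest result to ours is due to G.~Li \cite[\S5]{Li}. For both operators above, he constructed asymptotically hyperbolic metrics of constant $U$-curvature as small perturbations of a Poincar\'e--Einstein metric. For the second order case $\alpha=-1$, see \cite{MP}.

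Let $(\overline M,h)$ be a smooth compact connected Riemannian four-manifold with nonempty boundary and interior $M$. After multiplying $h$ by a positive function equal to $1$ on $\partial M$, we may and do assume that $\partial M$ is minimal. Let $x$ be a smooth defining function which equals the distance to $\partial M$ near $\partial M$, and put $g=x^{-2}h$. Let $\Lambda^\infty$ be the space of functions on $M$ which are bounded together with each of their covariant derivatives with respect to $g$.

\begin{defn}
A metric $\tilde g=e^{2u}g$ is asymptotically hyperbolic if $u\in x^\epsilon\Lambda^\infty$ for some $\epsilon>0$.
\end{defn}

This notion depends only on the conformal class of $h$. Such a metric is complete, its sectional curvatures tend to $-1$ at infinity, and its $U$-curvature tends to $3\gamma_2$. Our main result is the following.

\begin{thm}\label{main}
Let $\gamma_2\gamma_3>0$, and let $f\in C^\infty(\overline M)$ satisfy $f=3\gamma_2+O(x^2)$. For every sufficiently small $\ell>0$ there is an asymptotically hyperbolic metric $\tilde g_\ell$ conformal to $h$ with $U_{\tilde g_\ell}=f$, and $\inf_MR_{\tilde g_\ell}\to-\infty$ as $\ell\to0$.

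In particular, the conformal class of $h$ contains infinitely many pairwise non-isometric asymptotically hyperbolic metrics of constant $U$-curvature.
\end{thm}

For $\varphi\in C_c^\infty(M)$ put $g_t=e^{2t\varphi}\tilde g$ and
\[
F_{\tilde g}[\varphi]=4\int_0^1\!\!\int_M\varphi\,(U_{g_t}-3\gamma_2)\,dV_{g_t}\,dt .
\]
This is the local part of the Branson--{\O}rsted formula, minus $3\gamma_2$ times the change of volume. We call $\tilde g$ \emph{locally extremal} if $\gamma_3^{-1}F_{\tilde g}[\varphi]\ge0$ whenever $\varphi$ is small in $W^{2,2}(M,\tilde g)$. For the conformal Laplacian this corresponds to a local maximum of the determinant. The \emph{index} of $\tilde g$ is the Morse index of $\gamma_3^{-1}F_{\tilde g}$ at $0$.

\begin{thm}\label{extremal}
Let $f=3\gamma_2$.
\begin{enumerate}[label=\roman*)]
\item If $0<\alpha<\frac35$, as for the conformal Laplacian, the metrics $\tilde g_\ell$ can be chosen locally extremal.
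\item If $\alpha>\frac35$, as for the Dirac operator, every asymptotically hyperbolic metric of constant $U$-curvature has infinite index.
\end{enumerate}
\end{thm}

The solutions are far from $g$. After rescaling, they converge to complete metrics of a different asymptotic type.

\begin{thm}\label{flat}
Every sequence $\ell\to0$ has a subsequence along which $\ell^{2-2\mu}\tilde g_\ell$ converges in $C^\infty_{loc}(M)$ to a complete metric
\[
g_*=e^{2v}x^{-2\mu}h,\qquad v\in W^{2,2}_0(M,h)\cap x^\epsilon\Lambda^\infty\ \text{ for some }\epsilon>0,
\]
with $U_{g_*}=0$. If $\alpha=\frac12$, there is exactly one metric of this form with $U=0$.
\end{thm}

\begin{Remark}
We do not treat the determinant of the Paneitz operator, for which $\gamma_2\gamma_3<0$, or the $Q$-curvature itself, for which $\gamma_3=0$. The construction needs $1<\mu<\infty$.
\end{Remark}

The proof starts from the observation that $x^{-2\mu}(dx^2+dy^2)$ has $U=0$ and blows up faster than the hyperbolic metric. A boundary layer of width $\ell$ joins a small multiple of it to a hyperbolic end, and the exponential term of the equation then disappears from the interior as $\ell\to0$. The key linear fact is Lemma \ref{liouville}, which shows by a factorization that the layer is unobstructed at every tangential frequency. The limiting interior problem may be degenerate, so we solve the full equation by degree theory or by minimization. Layers along a whole boundary were used for a second order exponential equation in \cite{DPV}. The reduction of the linear problem to a family of ordinary differential operators follows Mazzeo \cite{M1}, as does \cite{Li}.

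In Section 2 we construct the layer, and in Section 3 we study the linearized operator. Section 4 solves the equation for $\alpha\ge\frac12$. Section 5 solves it for $\alpha<\frac35$ and completes the proofs.

\section{The boundary layer}

Derivatives and integrals on $M$ refer to $h$ unless stated otherwise. Put $X(w)=\Delta w+|\nabla w|^2-R/6$, so that $e^{2w}h$ has scalar curvature $-6e^{-2w}X(w)$. Using also $Pw+2Q=2e^{4w}Q_{e^{2w}h}$, we find that $\E(w):=e^{4w}U_{e^{2w}h}/(6\gamma_3)$ is given by
\begin{equation}\label{div}
\E(w)=\alpha Pw+\Delta X(w)-2\dv\big(X(w)\nabla w\big)+2\alpha Q+\tfrac{\gamma_1}{6\gamma_3}|W|^2 .
\end{equation}
By Bochner's formula the nonlinear terms contain no third derivatives:
\begin{equation}\label{nondiv}
\begin{split}
\E(w)={}&\mu^2\Delta^2w+2|\nabla^2w|^2-2(\Delta w)^2-2\dv(|\nabla w|^2\nabla w)\\
&+2\Ric(\nabla w,\nabla w)+\dv(S\nabla w)+\E(0),
\end{split}
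\end{equation}
where $S$ is a smooth tensor on $\overline M$. For a function $\omega(s)$ of the height in a flat half-space, the equation $U=3\gamma_2$ becomes
\begin{equation}\label{ode}
\mu^2\omega''''-6\omega'^2\omega''=6\alpha e^{4\omega}.
\end{equation}
Let $\nu_0\in(0,\frac32]$ be the smaller of the real parts of the roots of $\mu^2\zeta(\zeta-3)+6\alpha=0$. We fix once and for all
\[
0<\nu<\min(1,\nu_0).
\]

\begin{lem}\label{layer}
Equation \eqref{ode} has a solution on $(0,\infty)$ with $\omega'<0<\omega''$ and
\begin{equation}\label{first}
\mu^2\big(\omega'\omega'''-\tfrac12\omega''^2\big)=\tfrac32\big(\omega'^4+\alpha e^{4\omega}\big),
\end{equation}
such that for every $k\ge0$,
\begin{align*}
(s\partial_s)^k(\omega+\log s)&=O(s^\nu)&&\text{as }s\to0,\\
(s\partial_s)^k(\omega+\mu\log s)&\to0&&\text{as }s\to\infty .
\end{align*}
If $\alpha<\frac35$, then also $se^{\omega}\le1\le-s\omega'$.
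\end{lem}

\begin{proof}
Differentiating \eqref{first} gives \eqref{ode}. Take $\tau=\omega$ as the independent variable, denote $\tau$-derivatives by dots, and put $z=(-\omega')^{3/2}$. Then \eqref{first} reads
\[
\ddot z=\tfrac9{4\mu^2}\big(z+\alpha e^{4\tau}z^{-5/3}\big).
\]
The substitution $z=(\mu e^{\tau/\mu})^{3/2}(1+\xi)$ gives
\[
\ddot\xi+\tfrac3\mu\dot\xi=c\,e^{4(1-1/\mu)\tau}(1+\xi)^{-5/3},\qquad c>0 .
\]
Since $\mu>1$, integration from $-\infty$ and the contraction principle give a solution near $-\infty$ which decays exponentially with all its derivatives. Then $z$ and $\dot z$ are positive and increasing, so $z$ extends to $\mathbb R$.

The function $Z=e^{-3\tau/2}z$ satisfies
\[
\ddot Z+3\dot Z+G(Z)=0,\qquad G(Z)=\tfrac{9\alpha}{4\mu^2}\big(Z-Z^{-5/3}\big).
\]
This is a damped oscillator whose potential is proper on $(0,\infty)$ and has the single critical point $Z=1$. Hence $(Z,\dot Z)\to(1,0)$ as $\tau\to\infty$. Since $G'(1)=6\alpha/\mu^2$, the function $Z-1$ and all its derivatives are $O(e^{-\nu\tau})$.

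Let $\omega$ be the inverse function of
\[
s(\tau)=\int_\tau^\infty z^{-2/3}\,dt=\int_\tau^\infty e^{-t}Z(t)^{-2/3}\,dt .
\]
We have $\log s+\tau=O(e^{-\nu\tau})$ at $+\infty$ and $\log s+\tau/\mu\to0$ at $-\infty$, in both cases with all derivatives. This gives the asymptotics, and $\dot z>0$ gives $\omega''>0$.

Let $\alpha<\frac35$. Then $0<G(Z)<\frac94(Z-1)$ for $Z>1$. Near $-\infty$ we have $Z>1$, $\dot Z<0$ and $Y:=\dot Z+\frac32(Z-1)>0$. As long as $Z>1$ we have $\dot Y\ge-\frac32Y$, so $Y>0$ and $e^{3\tau/2}(Z-1)$ increases. Thus $Z>1$ on $\mathbb R$. Then $e^{3\tau}\dot Z$ decreases, so $\dot Z<0$ on $\mathbb R$. Therefore $z^{-2/3}\le s\le e^{-\tau}$, which is the last claim.
\end{proof}

For $0<\ell\le1$ define
\[
w_\ell=\omega(x/\ell)-\mu\log\ell,\qquad V_\ell=(x/\ell)^4e^{4\omega(x/\ell)},
\]
and let $w_0=-\mu\log x$ and $V_0=0$. We look for solutions of the form
\begin{equation}\label{ansatz}
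\tilde g=\ell^{2\mu-2}e^{2(w_\ell+v)}h=V_\ell^{1/2}e^{2v}g .
\end{equation}
By Lemma \ref{layer}, this metric is asymptotically hyperbolic if $\ell>0$ and $v\in x^\epsilon\Lambda^\infty$. Put $\hat f=f/(6\gamma_3)=6\alpha+O(x^2)$. Since $\E$ is unchanged when a constant is added to $w$, the equation $U_{\tilde g}=f$ is
\begin{equation}\label{eq}
\F_\ell(v):=x^4\E(w_\ell+v)-\hat fV_\ell e^{4v}=0 .
\end{equation}
For $\ell=0$ it says that $e^{2v}x^{-2\mu}h$ has $U=0$. We split $\F_\ell$ into its constant, linear and higher order parts:
\[
\F_\ell(v)=e_\ell+L_\ell v+\cR_\ell(v).
\]

Let $\mathcal V_e$ be the space of smooth vector fields on $\overline M$ which vanish on $\partial M$. Call a family of smooth functions $a_\ell$ on $M$, $0\le\ell\le1$, \emph{tame} if $a_\ell\to a_0$ in $C^\infty_{loc}$ as $\ell\to0$, and if $Z_1\cdots Z_ka_\ell$ is bounded uniformly in $\ell$ for any $k\ge0$ smooth vector fields $Z_i$ tangent to $\partial M$. By Lemma \ref{layer}, $V_\ell$ is tame, and so is $Dw_\ell$ for $D\in\mathcal V_e$. Let $\Delta_y$ be the Laplacian of $h_0=h|_{T\partial M}$. On $(0,\infty)\times\partial M$ define
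\[
N_\ell v=x^4\big[\mu^2(\partial_x^2+\Delta_y)^2v-6\partial_x(w_\ell'^2\partial_xv)-(2w_\ell'^2+4w_\ell'')\Delta_yv\big]-24\alpha V_\ell v .
\]

\begin{lem}\label{structure}
\begin{enumerate}[label=\roman*)]
\item The family $x^{-2}e_\ell$ is tame.
\item $L_\ell$ is a sum of products of at most four elements of $\mathcal V_e$ with tame coefficients, and its principal part is $\mu^2x^4\Delta^2$. Near $\partial M$, the operator $x^{-1}(L_\ell-N_\ell)$ is also such a sum.
\item $\cR_\ell(v)$ is the sum of $-\hat fV_\ell(e^{4v}-1-4v)$ and of quadratic and cubic monomials in the functions $Dv$ and $DD'v$, where $D,D'\in\mathcal V_e$, with tame coefficients.
\end{enumerate}
\end{lem}

\begin{proof}
Near $\partial M$ we have $h=dx^2+h_x$ with $h_x=h_0+O(x)$, and $\nabla^2w_\ell=w_\ell''dx^2+w_\ell'\nabla^2x$ is an orthogonal sum. Minimality of $\partial M$ gives $\Delta x=O(x)$. By \eqref{nondiv}, $\E(w_\ell)$ therefore differs from
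\[
\mu^2w_\ell''''-6w_\ell'^2w_\ell''=6\alpha x^{-4}V_\ell
\]
by $x^{-2}$ times a tame function. This proves i). The rest follows by expanding \eqref{nondiv} at $w_\ell$. The bracket in $N_\ell$ is the linearization of the first line of \eqref{nondiv} for the product metric $dx^2+h_0$.
\end{proof}

\section{Surjectivity properties of the linearized operator}

We consider three \emph{profiles} $(w,E)$ on $(0,\infty)$:
\[
\text{(I) }(\omega,e^{4\omega}),\qquad\text{(II) }(-\log s,s^{-4}),\qquad\text{(III) }(-\mu\log s,0).
\]
Each satisfies $w'<0<w''$ and $\mu^2w''''-6w'^2w''=6\alpha E$. For $\eta\ge0$ put
\[
\cL_\eta\phi=\mu^2(\partial_s^2-\eta^2)^2\phi-6(w'^2\phi')'+(2w'^2+4w'')\eta^2\phi-24\alpha E\phi .
\]
On an eigenspace $-\Delta_y=\lambda^2$, the operator $N_\ell$ with $\ell>0$ is $s^4\cL_{\ell\lambda}$ for profile I, where $s=x/\ell$. Similarly $N_0$ is $s^4\cL_\lambda$ for profile III. The indicial polynomial of $s^4\cL_\eta$ at $s=0$ is
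\begin{equation}\label{indicial}
\begin{aligned}
&(\zeta+1)(\zeta-4)\big(\mu^2\zeta(\zeta-3)+6\alpha\big)&&\text{for I and II},\\
&\mu^2(\zeta+1)(\zeta-4)\,\zeta(\zeta-3)&&\text{for III}.
\end{aligned}
\end{equation}

Write $|\phi|_k=\sum_{i+j\le k}(s\eta)^j|(s\partial_s)^i\phi|$. In this section, $L^2$ norms on the half-line refer to $ds/s$. Interior elliptic estimates for $\phi(s)e^{i\eta y}$, after rescaling, give
\begin{equation}\label{local}
\big\||\phi|_{k+4}\big\|_{L^2(a,2a)}\le C_k\big\||s^4\cL_\eta\phi|_k+|\phi|\big\|_{L^2(a/2,4a)},
\end{equation}
with $C_k$ independent of $a>0$ and $\eta\ge0$.

\begin{lem}\label{liouville}
Let $\cL_\eta\phi=0$ on $(0,\infty)$. Then $\phi=0$ in each of the following cases:
\begin{enumerate}[label=\roman*)]
\item the profile is I or II, and $|\phi|\le Cs^{3-\nu}$;
\item the profile is III, and $|\phi|\le C(s^a+s^b)$ with $a,b\in(0,3)$.
\end{enumerate}
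\end{lem}

\begin{proof}
We begin with ii). If $\eta=0$, then $\phi$ is a combination of $s^{-1},1,s^3,s^4$, so it vanishes. Let $\eta>0$. By \eqref{indicial} and the Frobenius expansion, $|\phi|_3=O(s^2)$ at $0$. Since $(s\eta)^4|\phi|\le|\phi|_4$, iteration of \eqref{local} shows that $\phi$ and its derivatives decay faster than any power at $\infty$. We may thus integrate $\int\phi\,\cL_\eta\phi\,ds=0$ by parts. All resulting terms are nonnegative because $E=0$, so $\phi=0$.

For i), put $p=-w'/\mu$ and $\beta=p^2-p'$. Then $p>0>p'$ and $\beta>0$. Define
\[
T=\partial_s^2-2p\,\partial_s-\eta^2-\beta .
\]
Its formal adjoint in $L^2(ds)$ is $T^*=\varrho^{-1}T\varrho$, where $\varrho>0$ solves $\varrho'=2p\varrho$. Direct calculation gives
\[
T^*T\phi=(\partial_s^2-\eta^2)^2\phi-6(p^2\phi')'+\big[(2p^2-4p')\eta^2+\beta^2+p'''-6p^2p'\big]\phi .
\]
The equation for $w$ says that $p'''-6p^2p'=-6\alpha\mu^{-3}E$. Hence
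\begin{equation}\label{factor}
\begin{gathered}
\mu^{-2}\cL_\eta=T^*T-\Gamma,\\
\Gamma=4(1-\mu^{-1})|p'|\eta^2+\beta^2+6\alpha\mu^{-3}(4\mu-1)E>0 .
\end{gathered}
\end{equation}
With $\Psi=\varrho\,T\phi$, the equation $\cL_\eta\phi=0$ becomes a system with positive coefficients:
\begin{equation}\label{system}
\begin{aligned}
\phi''&=2p\phi'+(\eta^2+\beta)\phi+\varrho^{-1}\Psi,\\
\Psi''&=2p\Psi'+(\eta^2+\beta)\Psi+\varrho\,\Gamma\phi .
\end{aligned}
\end{equation}

Suppose that $\phi\ne0$. In the variable $\log s$, the coefficients of $s^4\cL_\eta$ converge exponentially fast at $-\infty$. Hence there is a basis of solutions asymptotic, with their first three derivatives, to the standard basis for the limiting equation \cite[Chapter 3]{CL}. All indicial roots other than $4$ have real part at most $3-\nu_0<3-\nu$. After normalization, therefore, $\phi\sim s^4$ with three derivatives. Then
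\[
T\phi\sim(12-9\mu^{-1}-\mu^{-2})s^2
\]
with one derivative, and the coefficient is positive. So $\phi,\phi',\Psi,\Psi'$ are positive near $0$. By \eqref{system} they remain positive on $(0,\infty)$.

If $\eta>0$, then $\phi''\ge\eta^2\phi$, and $\phi$ grows exponentially. If $\eta=0$ and the profile is II, then $\phi=s^4$. If $\eta=0$ and the profile is I, then $\phi''\ge2p\phi'$ and $sp\to1$ at $\infty$, so $\phi\ge s^{3-o(1)}$. Each case contradicts the assumed bound.
\end{proof}

\begin{lem}\label{odeinverse}
Take profile I and $\sigma=\nu$, or profile III and any $\sigma\in(0,3)$. Then $s^4\cL_\eta v=F$ has a solution, depending linearly on $F\in s^\sigma L^2$, with
\[
\big\|s^{-\sigma}|v|_{k+4}\big\|_{L^2}\le C_k\big\|s^{-\sigma}|F|_k\big\|_{L^2}\qquad(k\ge0),
\]
where $C_k$ is independent of $\eta$. For profile III the solution is unique, and it is the same for two weights when $F$ belongs to both spaces.
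\end{lem}

\begin{proof}
Put $b=3-\sigma$. For $\phi\in C_c^\infty(0,\infty)$, let $A_j$ and $A_j'$ be the norms of $s^{-b}|\phi|_4$ and $s^{4-b}\cL_\eta\phi$ in $L^2(2^j,2^{j+1})$. We claim that
\begin{equation}\label{sup}
\sup_jA_j\le C\sup_jA_j' ,
\end{equation}
uniformly in $\eta$. Otherwise there are $\phi_i$ and $\eta_i$ with $\sup A_j=1$, attained at $2^j=a_i$, and $\sup A_j'\to0$. By \eqref{local}, the norm of $s^{-b}\phi_i$ in $L^2(a_i/2,4a_i)$ is bounded below, and hence $a_i\eta_i$ is bounded. Pass to a subsequence. If $a_i$ tends to $0$ or $\infty$, take the limit of $a_i^{-b}\phi_i(a_is)$, and otherwise take the limit of $\phi_i$. The limit is a nonzero solution for one of the three profiles, and is bounded by $Cs^b$. If the original profile is III, so is the limiting one. This contradicts Lemma \ref{liouville}.

Apply \eqref{sup} to $\theta\phi$, where $\theta=1/\cosh(\epsilon\log(2^{-k}s))$. Since $|(s\partial_s)^i\theta|\le C\epsilon\theta$ for $1\le i\le4$, the commutator terms are absorbed when $\epsilon$ is small. We get $A_k^2\le C\sum_j2^{-2\epsilon|j-k|}A_j'^2$, and summing over $k$,
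\[
\|s^{\sigma-3}\phi\|_{L^2}\le C\|s^{\sigma+1}\cL_\eta\phi\|_{L^2}.
\]
Thus $|\int s^{-4}F\phi\,ds|\le C\|s^{-\sigma}F\|_{L^2}\|s^{\sigma+1}\cL_\eta\phi\|_{L^2}$. As $\cL_\eta$ is symmetric in $L^2(ds)$, the Riesz theorem gives a solution, linear in $F$, with $\|s^{-\sigma}v\|_{L^2}\le C\|s^{-\sigma}F\|_{L^2}$. The higher estimates follow from \eqref{local}, and the last assertion from Lemma \ref{liouville} ii).
\end{proof}

We now introduce the spaces on $M$. Let $H=W^{2,2}_0(M,h)$, with norm $\|v\|=\|\Delta v\|_{L^2}$. By Hardy's inequality, $H=W^{2,2}(M,g)$ with equivalent norms. Let $H^3_b$ be the third Sobolev space of a metric equal to $x^{-2}dx^2+h_0$ near $\partial M$. It is a Banach algebra contained in $L^\infty$, and tame functions act on it boundedly. Put
\[
\cH^k_\sigma=\{v:\ D_1\cdots D_jv\in x^\sigma H^3_b\ \text{ for all }j\le k,\ D_i\in\mathcal V_e\}.
\]
Then $\cH^k_\sigma\cdot\cH^k_{\sigma'}\subset\cH^k_{\sigma+\sigma'}$ and $\cH^2_{3/2}\subset H$. The inclusion $\cH^1_{\sigma'}\subset\cH^0_\sigma$ is compact for $\sigma'>\sigma$.

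\begin{thm}\label{linear}
Let $\kappa$ be sufficiently large, and put $B_\ell=L_\ell+\kappa x^4$.
\begin{enumerate}[label=\roman*)]
\item $B_0:\cH^4_\sigma\to\cH^0_\sigma$ is an isomorphism for $0<\sigma\le\frac32$.
\item For small $\ell$, the operator $B_\ell:\cH^4_\nu\to\cH^0_\nu$ has a right inverse $G_\ell$ which is bounded uniformly in $\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
On $(0,\infty)\times\partial M$, expand $v$ in eigenfunctions of $-\Delta_y$, with eigenvalues $\lambda_j^2$ and coefficients $v_j(x)$. For $m\in\{0,3\}$ use the squared norm
\[
\sum_j\sum_{r=0}^m(1+\lambda_j)^{2(m-r)}\big\|x^{-\sigma}|v_j|_{k+r}\big\|_{L^2}^2 ,
\]
where $|v_j|_{k+r}$ is formed with $\eta=\lambda_j$. For $m=3$ and functions supported near $x=0$, this norm is equivalent to that of $\cH^k_\sigma$. By Lemma \ref{odeinverse}, $N_\ell$ has a uniformly bounded right inverse for the weight $\nu$, and $N_0$ is invertible for all weights in $(0,3)$.

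Let $\chi_\delta=\chi(x/\delta)$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. By Lemma \ref{structure}, the operator
\[
\hat B_\ell=N_\ell+\chi_{4\delta}(B_\ell-N_\ell)
\]
differs from $N_\ell$ by $O(\delta)$ in norm. Fix $\delta$ small. The Neumann series gives uniformly bounded right inverses $\hat G_\ell$ of $\hat B_\ell$ for the weight $\nu$. It also gives inverses $\hat G_0$ of $\hat B_0$ for the weights $\sigma$ and $\frac32$ and for $m=0,3$, and these agree on intersections. Applying this to $\chi_\delta v$ and using interior estimates, we obtain:
\begin{quote}
$(*)$ If $v$ lies in $\cH^4_\sigma$ or in $H$, and $B_0v\in H^3_b$ has compact support in $M$, then $v\in\cH^4_{3/2}$.
\end{quote}

By \eqref{div}, for $v\in C_c^\infty(M)$,
\[
\int x^{-4}vB_0v=\int\alpha\,vPv+(\Delta v+2\langle\nabla w_0,\nabla v\rangle)^2+2X(w_0)|\nabla v|^2+\kappa v^2 .
\]
Since $X(w_0)$ is bounded below, this form is coercive on $H$ for large $\kappa$. Together with $(*)$, this shows that $B_0$ is injective on $\cH^4_\sigma$.

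Given $F$, put $v_1=\chi_{2\delta}\hat G_\ell(\chi_\delta F)$. Then $F_1=F-B_\ell v_1$ is supported in $\{x\ge\delta\}$. Let $v_2\in H$ solve $B_0v_2=F_1$. By $(*)$ and the closed graph theorem, $\|v_2\|_{\cH^4_{3/2}}\le C\|F_1\|_{H^3_b}$. We have
\[
B_\ell(v_1+v_2)=F+(L_\ell-L_0)v_2 .
\]
For $\ell=0$ this proves i). The coefficients of $L_\ell$ are tame and $\nu<\frac32$, so $L_\ell-L_0$ tends to zero in norm as a map $\cH^4_{3/2}\to\cH^0_\nu$. A further Neumann series proves ii).
\end{proof}

\section{The nonlinear problem}

In this section $\alpha\ge\frac12$. For $v\in C_c^\infty(M)$ put
\begin{equation}\label{abd}
a=\Delta v,\qquad b=|\nabla v|^2,\qquad d=2\langle\nabla w_0,\nabla v\rangle ,
\end{equation}
so that $X(w_0+v)-X(w_0)=a+d+b$. By \eqref{div},
\begin{equation}\label{identity}
\int v\big(\E(w_0+v)-\E(w_0)\big)=\int\alpha\,vPv+(a+d+b)(a+d+2b)+2X(w_0)b .
\end{equation}
We have $\int vPv\ge\int(a^2-Cb)$. Since $\Delta w_0$ is bounded below, we also have $2X(w_0)b\ge\frac12d^2-Cb$. Moreover,
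\begin{equation}\label{square}
\alpha a^2+(a+d+b)(a+d+2b)+\tfrac12d^2\ge\tfrac14(a^2+d^2)+2\big(b+\tfrac34(a+d)\big)^2 ,
\end{equation}
and the right side is positive definite. (The case $d=0$ is the completion of squares used in \cite[\S2]{EM}.) We absorb $C\int b=-C\int va$ and fix $\kappa$ so large that Theorem \ref{linear} holds and
\begin{equation}\label{energy}
\int x^{-4}v\big(B_0v+\cR_0(v)\big)\ge c\int(\Delta v)^2+|\nabla v|^4 .
\end{equation}
By density, \eqref{energy} holds on $\cH^4_{3/2}$.

\begin{lem}\label{apriori}
The solutions $v\in\cH^4_\nu$ of
\begin{equation}\label{homotopy}
B_0v+\cR_0(v)=t(\kappa x^4v-e_0),\qquad0\le t\le1,
\end{equation}
belong to $\cH^4_{3/2}$ and form a bounded subset of $\cH^4_\nu$. For $t=0$ the only solution is $v=0$.
\end{lem}

\begin{proof}
\emph{Step 1: the energy.} If $v\in\cH^4_\sigma$, then $B_0v\in\cH^0_{\min(2\sigma,3/2)}$ by Lemma \ref{structure}. Repeated use of Theorem \ref{linear} gives $v\in\cH^4_{3/2}$. By \eqref{energy},
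\[
c\int(\Delta v)^2+|\nabla v|^4\le t\int\big(\kappa v^2-x^{-4}e_0v\big)\le Ct\big(\|\nabla v\|_{L^4}^2+\|v\|\big).
\]
So the solutions are bounded in $H$, and $v=0$ if $t=0$.

\emph{Step 2: pointwise bounds.} Each solution is smooth, and the function $\Theta=|\nabla v|_g+|\nabla_g^2v|_g^{1/2}$ tends to $0$ at infinity. The bound in $L^2(M,g)$ gives $\sup|v|\le C(1+\max\Theta)$. Suppose that solutions $v_j$ have $\max\Theta=r_j^{-1}\to\infty$, attained at $p_j$. Consider $v_j-v_j(p_j)$ on $(M,r_j^{-2}g,p_j)$. Its first and second derivatives are bounded. By \eqref{nondiv} and elliptic estimates, a subsequence converges in $C^2_{loc}$ to a nonconstant solution of $\E(u)=0$ on flat $\mathbb R^4$. Scale invariance gives $\nabla^2u\in L^2$ and $\nabla u\in L^4$.

Test this equation with $\chi(|\cdot|/\rho)(u-c_\rho)$, where $c_\rho$ is the mean of $u$ on $\{\rho<|\cdot|<2\rho\}$. By Poincar\'e's inequality, the gradients and Hessians of these functions converge to those of $u$, in $L^4$ and $L^2$ respectively, as $\rho\to\infty$. Hence
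\[
\int_{\mathbb R^4}\alpha(\Delta u)^2+(\Delta u+|\nabla u|^2)(\Delta u+2|\nabla u|^2)=0 .
\]
By \eqref{square}, $u$ is constant, a contradiction. So the solutions are bounded in $C^2(M,g)$, and then in every $C^k(M,g)$.

\emph{Step 3: uniform decay.} Let $v_j$ be solutions and let $x(p_j)\to0$. Along a subsequence, $(M,x(p_j)^{-2}h,p_j)$ converges to a flat half-space, and $v_j$ converges in $C^\infty_{loc}$ to a function $u\in W^{2,2}(\mathbb H^4)$ with $\E(w_0+u)=\E(w_0)$. Approximating $u$ by test functions, we see that the right side of \eqref{identity} vanishes for $u$. On the half-space $P=\Delta^2$ and $X(w_0)\ge|\nabla w_0|^2$, so \eqref{square} gives $u=0$. Thus $\Theta\to0$ at $\partial M$ uniformly over all solutions.

\emph{Step 4: the weighted norm.} On each segment $\{r\le x\le2r\}$ of the cylindrical end, apply the product estimate
\[
\|u_1u_2\|_{H^3}\le C\big(\|u_1\|_{L^\infty}\|u_2\|_{H^3}+\|u_2\|_{L^\infty}\|u_1\|_{H^3}\big).
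\]
Using Step 3 near $\partial M$ and Step 2 elsewhere, we get
\[
\|\cR_0(v)\|_{\cH^0_\nu}+\kappa\|x^4v\|_{\cH^0_\nu}\le\epsilon\|v\|_{\cH^4_\nu}+C_\epsilon
\]
for every $\epsilon>0$. The lemma follows from the boundedness of $B_0^{-1}$.
\end{proof}

\begin{thm}\label{degree}
Let $\alpha\ge\frac12$. For small $\ell>0$, equation \eqref{eq} has a solution $v_\ell\in x^\nu\Lambda^\infty$. Every sequence $\ell\to0$ has a subsequence along which $v_\ell$ converges in $C^\infty_{loc}$ to a solution $v\in H\cap x^\nu\Lambda^\infty$ of $\F_0(v)=0$.
\end{thm}

\begin{proof}
Let $G_0=B_0^{-1}$. For $F\in\cH^0_\nu$ we have $\F_\ell(G_\ell F)=F+K_\ell(F)$, where
\[
K_\ell(F)=e_\ell-\kappa x^4G_\ell F+\cR_\ell(G_\ell F).
\]
By Lemma \ref{structure}, $K_\ell$ is continuous and maps bounded sets into bounded subsets of $\cH^1_{2\nu}$, uniformly in $\ell$. These subsets are precompact in $\cH^0_\nu$.

Substituting $v=G_0F$ in \eqref{homotopy} gives a compact homotopy between $I+K_0$ and $I+\cR_0\circ G_0$. The latter map vanishes only at $0$, where its derivative is $I$. By Lemma \ref{apriori}, $I+K_0$ has no zero on the boundary of a large ball $\mathcal B\subset\cH^0_\nu$, and its Leray--Schauder degree on $\mathcal B$ is $1$.

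We claim that for small $\ell$ the maps $I+(1-t)K_0+tK_\ell$, $0\le t\le1$, have no zero on $\partial\mathcal B$. Otherwise there are zeros $F_j\in\partial\mathcal B$ with $\ell_j\to0$, and by compactness we may assume $F_j\to F$. The functions $G_{\ell_j}F_j$ are bounded in $\cH^4_\nu$. Any weak limit $v$ solves $B_0v=F$, so it equals $G_0F$. Hence $G_{\ell_j}F_j\to G_0F$ in $C^2_{loc}$, and $F+K_0(F)=0$. This is a contradiction.

Thus $I+K_\ell$ has degree $1$, and it has a zero $F_\ell\in\mathcal B$. The functions $v_\ell=G_\ell F_\ell$ solve \eqref{eq} and are bounded in $\cH^4_\nu$. By Schauder estimates on unit balls of $g$, they are bounded in $x^\nu C^k(M,g)$ for every $k$. Their limits solve \eqref{homotopy} with $t=1$, and so lie in $H$.
\end{proof}

\section{Extremal metrics of regularized determinants}

We now assume $0<\alpha<\frac35$. For $v\in H$ define
\begin{align*}
J_\ell(v)=\int\ &\tfrac\alpha2vPv+\tfrac12\big(\Delta v+2\langle\nabla w_\ell,\nabla v\rangle+|\nabla v|^2\big)^2+X(w_\ell)|\nabla v|^2\\
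&+x^{-4}\big(e_\ell v-\tfrac14\hat fV_\ell(e^{4v}-1-4v)\big).
\end{align*}
Since $g$ has bounded geometry, $H\subset W^{1,4}(M,g)$, and Trudinger's inequality $\|v\|_{L^p(g)}\le C\sqrt p\,\|v\|$ holds for $p\ge2$. Also $e_\ell$ is bounded in $L^2(M,g)$. So $J_\ell$ is smooth, and its derivatives are bounded on bounded sets uniformly in $\ell$. For fixed $v$, dominated convergence gives $J_\ell(v)\to J_0(v)$, and $J_\ell'(v)\to J_0'(v)$ in $H^*$. By \eqref{div},
\begin{equation}\label{gradient}
J_\ell'(v)\varphi=\int x^{-4}\F_\ell(v)\,\varphi .
\end{equation}

\begin{lem}\label{garding}
There are $c,\delta>0$ such that the following hold for all $\ell\in[0,1]$.
\begin{enumerate}[label=\roman*)]
\item If $z\in H$ is supported in $\{x\le\delta\}$, then $J_\ell''(0)(z,z)\ge c\|z\|^2$.
\item For each compact $\mathcal K\subset H$ there are $r,C>0$, independent of $\ell$, with
\[
J_\ell''(v)(z,z)\ge c\|z\|^2-C\|z\|^2_{L^2(h)}
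\]
whenever $z\in H$ and $\operatorname{dist}(v,\mathcal K)\le2r$.
\end{enumerate}
\end{lem}

\begin{proof}
Take profile I and put $q=-\omega'$. Differentiating \eqref{ode} gives $\cL_0q=0$. For $\phi=q\xi$ with $\xi\in C_c^\infty(0,\infty)$, integration by parts and \eqref{first} give
\begin{align*}
\int\phi\,\cL_0\phi\,ds&=\int\mu^2q^2\xi''^2+\big(\mu^2(2q'^2-4qq'')+6q^4\big)\xi'^2\,ds\\
&=\int\mu^2q^2\xi''^2-6\alpha e^{4\omega}\xi'^2\,ds .
\end{align*}
By Lemma \ref{layer}, $1\le sq\le C$ and $e^{4\omega}\le s^{-4}$. Since $\frac94\mu^2>6\alpha$, Hardy's inequality yields
\[
\int\phi\,\cL_0\phi\,ds\ge\big(\tfrac94\mu^2-6\alpha\big)\int s^{-4}\xi'^2\,ds\ge c\int s^{-4}\phi^2\,ds .
\]
The left side is also at least $\int(\mu^2\phi''^2-24\alpha s^{-4}\phi^2)\,ds$, so it controls $\int\phi''^2ds$. The terms of the quadratic form which involve $\eta$ are nonnegative, and we obtain
\[
\int\phi\,\cL_\eta\phi\,ds\ge c\int\phi''^2+\eta^2\phi'^2+\eta^4\phi^2\,ds .
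\]
For profile III this is immediate. Summing over the eigenspaces of $\Delta_y$ shows that the form of $x^{-4}N_\ell$ is uniformly coercive. By Lemma \ref{structure}, it differs from $J_\ell''(0)$ by $O(\delta)\|z\|^2$ when $z$ is supported in $\{x\le\delta\}$. This proves i).

A partition of unity and the interior G{\aa}rding inequality give the inequality in ii) for $v=0$. For $v\in C_c^\infty(M)$,
\[
|(J_\ell''(v)-J_\ell''(0))(z,z)|\le C_v\|z\|\,\|z\|_{W^{1,2}(h)} .
\]
So the inequality holds for such $v$, with $c$ independent of $v$. Finally, $J_\ell''$ is uniformly Lipschitz on bounded sets, and $\mathcal K$ is covered by finitely many small balls with centers in $C_c^\infty(M)$.
\end{proof}

The first part of the next proof follows the method of Uhlenbeck and Viaclovsky \cite{UV}.

\begin{lem}\label{regular}
Every critical point $v\in H$ of $J_\ell$, $0\le\ell\le1$, lies in $x^\epsilon\Lambda^\infty$ for some $\epsilon>0$. Critical points in a compact subset of $H$ are bounded in each $C^k(M,g)$, uniformly in $\ell$.
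\end{lem}

\begin{proof}
On the $g$-ball $\Omega$ of radius $\rho$ about a point $p$, use the metric $x(p)^{-2}h$. By \eqref{div}, the equation has the form $\mathcal Av=F$, where
\[
\mathcal Az=\mu^2\Delta^2z+\Delta\langle\nabla v,\nabla z\rangle-2\dv\big((\Delta v+|\nabla v|^2)\nabla z\big).
\]
Here $F$ is the sum of a function bounded by $C(1+e^{4v})$ and the divergence of a field bounded by $C(|\nabla^2v|+|\nabla v|+|\nabla v|^2)$. Thus $F\in W^{-1,2}\subset W^{-2,3}$. For $\psi\in C_c^\infty(\Omega)$, Sobolev's inequality shows that $\mathcal A(\psi v)\in W^{-2,3}$ as well.

Choose $\rho$ so that $\|\nabla v\|_{L^4(\Omega)}+\|\nabla^2v\|_{L^2(\Omega)}$ is small. This can be done uniformly in $p$, and uniformly for $v$ in a compact subset of $H$. Then $\mathcal A:W_0^{2,q}(\Omega)\to W^{-2,q}(\Omega)$ is a small perturbation of $\mu^2\Delta^2$, hence an isomorphism, for both $q=2$ and $q=3$. Therefore $\psi v\in W^{2,3}$.

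Now $|\nabla v|^2\in L^6_{loc}$ and $(\Delta v+|\nabla v|^2)\nabla v\in L^{12/5}_{loc}$, so $v\in W^{2,6}_{loc}$. Then \eqref{nondiv} gives $v\in W^{4,3}_{loc}\subset C^{2,2/3}_{loc}$, and Schauder estimates give uniform bounds in every $C^k$. Regarding \eqref{eq} as a linear equation for $v$ with bounded smooth coefficients and source $-e_\ell$, we get
\begin{equation}\label{pointwise}
|\nabla_g^kv|_g(p)\le C_k\big(\|v\|_{L^2(\Omega,g)}+x(p)^2\big).
\end{equation}
In particular, $v$ and its derivatives tend to $0$ at infinity.

Let $\theta=(x+t)^{-\epsilon}\chi_{\delta}$, with $t>0$ and $0<\epsilon<\frac12$, and put $z=\theta v$. Test the equation with $\theta^2v$. Since $x^{-\epsilon}e_\ell\in L^2(M,g)$, we obtain
\[
J_\ell''(0)(z,z)\le C(\epsilon+o_\delta)\|z\|^2+C_\delta(1+\|z\|),
\]
uniformly in $t$. Here $\epsilon$ comes from the derivatives of the weight, $o_\delta$ comes from $\cR_\ell(v)$, and $o_\delta\to0$ as $\delta\to0$. For small $\epsilon$ and $\delta$, Lemma \ref{garding} i) bounds $\|z\|$. Letting $t\to0$ gives $x^{-\epsilon}v\in H$, and \eqref{pointwise} completes the proof.
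\end{proof}

\begin{thm}\label{minimum}
Let $0<\alpha<\frac35$. For small $\ell>0$, the functional $J_\ell$ has a local minimizer $v_\ell\in H\cap x^\epsilon\Lambda^\infty$. Every sequence $\ell\to0$ has a subsequence along which $v_\ell$ converges in $C^\infty_{loc}$ to a solution $v\in H\cap x^\epsilon\Lambda^\infty$ of $\F_0(v)=0$.
\end{thm}

\begin{proof}
In the notation \eqref{abd},
\[
J_0(v)\ge\int\big(\tfrac\alpha2a^2+\tfrac12(a+d+b)^2+\tfrac14d^2-Cb\big)-C\|v\|\ge c\int(a^2+b^2)-C .
\]
Under weak convergence in $H$, the function $a+d+b$ converges weakly in $L^2$, and $\int b$ converges. It follows that $J_0(v)-\frac\alpha2\|v\|^2$ is weakly lower semicontinuous. Hence minimizing sequences of $J_0$ have strongly convergent subsequences, and the set $\mathcal K$ of minimizers is nonempty and compact.

Take $r$ from Lemma \ref{garding}. The set $\mathcal N=\{v:\operatorname{dist}(v,\mathcal K)\le r\}$ is weakly compact. If $v_j\rightharpoonup v$ in $\mathcal N$, then along a subsequence $v$ and all $v_j$ lie within $2r$ of one point of $\mathcal K$. Taylor's formula and Lemma \ref{garding} give, for any $\ell_j$,
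\begin{equation}\label{taylor}
J_{\ell_j}(v_j)\ge J_{\ell_j}(v)+J_{\ell_j}'(v)(v_j-v)+\tfrac c2\|v_j-v\|^2-o(1).
\end{equation}
With $\ell_j=\ell$ fixed, this shows that $J_\ell$ attains its minimum over $\mathcal N$ at some $v_\ell$. With $\ell_j\to0$ and $v_j=v_{\ell_j}$, it gives
\[
\min J_0\ge\limsup J_{\ell_j}(v_j)\ge J_0(v)+\tfrac c2\limsup\|v_j-v\|^2 .
\]
So $v\in\mathcal K$, and $v_j\to v$ strongly. Therefore $v_\ell$ is an interior point of $\mathcal N$ for small $\ell$. The remaining assertions follow from Lemma \ref{regular}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems \ref{main} and \ref{flat}]
Take $v_\ell$ from Theorem \ref{minimum} if $\alpha<\frac35$, and from Theorem \ref{degree} otherwise. Define $\tilde g_\ell$ by \eqref{ansatz}. It is asymptotically hyperbolic and has $U=f$. Along subsequences, $\ell^{2-2\mu}\tilde g_\ell$ converges to a metric $g_*=e^{2(w_0+v)}h$ with $U=0$, which is complete because $\mu>1$.

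Since $x^2X(w_0+v)\to\mu+\mu^2$ at $\partial M$, the scalar curvature of $g_*$ is negative somewhere. As $\ell^{2-2\mu}\to\infty$, it follows that $\inf R_{\tilde g_\ell}\to-\infty$. Each $\tilde g_\ell$ has bounded curvature, so infinitely many isometry classes occur.

For uniqueness when $\alpha=\frac12$ we use convexity, as is done on closed manifolds in \cite{CY}. Let $v\in H\cap\Lambda^\infty$ and $\hat g=e^{2(w_0+v)}h$. Conformal covariance and Bochner's formula give, with all quantities taken with respect to $\hat g$,
\begin{align*}
J_0''(v)(\varphi,\varphi)&=\int\tfrac12\varphi P\varphi+(\Delta\varphi)^2-\tfrac13R|\nabla\varphi|^2\,dV_{\hat g}\\
&=\int|\nabla^2\varphi|^2+\tfrac12(\Delta\varphi)^2\,dV_{\hat g} .
\end{align*}
This holds for $\varphi\in C_c^\infty(M)$, and by density for $\varphi\in H$. If $\varphi$ is the difference of two solutions, integration along the segment joining them shows that $\nabla\varphi$ is parallel for some such $\hat g$. Since $\int|\nabla\varphi|^4$ is finite and conformally invariant, and $\hat g$ has infinite volume, $\varphi$ is constant. Hence $\varphi=0$.
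\end{proof}

\begin{proof}[Proof of Theorem \ref{extremal}]
By \eqref{gradient},
\[
F_{\tilde g_\ell}[\varphi]=24\gamma_3\big(J_\ell(v_\ell+\varphi)-J_\ell(v_\ell)\big),
\]
so i) follows from Theorem \ref{minimum}.

On $\mathbb H^4$, the second variation of $F/(24\gamma_3)$ is the form given by profile II, namely
\[
\int_{\mathbb H^4}\varphi\,(\mu^2\Delta+6\alpha)(\Delta-4)\varphi ;
\]
compare \cite[\S5]{Li}. The spectrum of $-\Delta$ begins at $\frac94$, and $\frac94\mu^2<6\alpha$ when $\alpha>\frac35$. So this form is negative on some $\varphi\in C_c^\infty(\mathbb H^4)$. An asymptotically hyperbolic metric contains infinitely many disjoint balls, of any fixed radius, which converge smoothly to a hyperbolic ball. Transplanting $\varphi$ to these balls proves ii).
\end{proof}

\end{document}
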